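\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\bF{\mathbb F}
\def\bQ{\mathbb Q}
\def\bP{\mathbb P}
\def\bE{\mathbb E}
\def\cC{\mathcal C}
\def\cK{\mathcal K}
\def\rH{\mathrm H}
\def\fd{\mathfrak d}
\def\tw{\tilde w}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Kummer-Vandiver for function fields]
{Kummer-Vandiver for function fields fails in every rank for a positive proportion of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $q\geq 3$ and $r\geq 1$, a positive proportion of the primes of $\bF_q[T]$ are counterexamples to Taelman's Kummer-Vandiver question, with an offending eigenspace of dimension exactly $r$.
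\end{abstract}

\maketitle

\section{Introduction}

The Kummer-Vandiver conjecture predicts that a prime $p$ never divides the class number of $\bQ(\zeta_p+\zeta_p^{-1})$. No exception is known, and Washington's heuristics leave room for only about $\log\log X$ exceptions below $X$. This paper shows that the analogous statement for the Carlitz module fails often, and by an arbitrarily large amount.

Let $A=\bF_q[T]$, of characteristic $p$, and let $C$ be the Carlitz module. Let $P\in A$ be a prime, that is, a monic irreducible polynomial. The $P$-torsion of $C$ generates an abelian extension of $\bF_q(T)$ with Galois group $\Delta$, and the action on $C[P]$ is an isomorphism $\omega_P\colon\Delta\to(A/P)^\times$. Write $Y_P$ for the spectrum of the integral closure of $A$ in this extension. Taelman \cite{TAE} proved a Herbrand-Ribet theorem for the eigenspaces of the $A/P$-vector space
\[
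	H_P:=\rH^1(Y_{P,\mathrm{fl}},C[P]^{\mathrm D}),
\]
where $\mathrm D$ denotes the Cartier dual, and raised the following question.

\begin{question}\label{QKV}
Does $H_P(\omega_P^{j-1})$ vanish whenever $q-1$ does not divide $j$?
\end{question}

The question is empty for $q=2$. Angl\`es and Taelman \cite{AT1} gave a criterion for a prime of the form $P(T^p-T)$ to be a counterexample, and verified it in examples with $q=3$ and $q=4$. They argued heuristically that for odd $q$ their criterion should produce at least $cX^{1/p}/\log X$ counterexamples of norm at most $X$. In \cite{AT2} they showed that Question \ref{QKV} is equivalent with Anderson's Kummer-Vandiver conjecture \cite[\S 4.12]{AND}.

To state our results, we write for positive integers $e$ and $s$
\[
	Q=q^e,\qquad n=\frac{Q^s-1}{Q-1}.
\]
If $\deg P=es$ then $\omega_P^n$ has order $Q-1$. Note that $n\equiv s\pmod{q-1}$.

\begin{theorem}\label{thmKV}
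Let $q\geq3$ and $r,R\geq1$. There are $e_0$ and $s_0$ such that the following holds for all $e\geq e_0$ and all $s\geq s_0$ not divisible by $q-1$. The proportion of primes $P$ of degree $es$ with
\[
	\dim_{A/P}H_P(\omega_P^{-n-1})=r
\]
differs by at most $Q^{-R}$ from
\[
	\frac1{|\GL_{r+1}(\bF_Q)|}\prod_{i>r+1}(1-Q^{-i}).
\]
\end{theorem}

\begin{corollary}\label{corKV}
Let $q\geq3$ and $r\geq1$. There is a $c>0$ such that, for all large $X$, at least $cX/\log X$ primes $P$ of norm at most $X$ satisfy $\dim H_P(\omega_P^{j-1})=r$ for some $j$ not divisible by $q-1$.
\end{corollary}

So the counterexamples have positive lower density for every $q$ for which the question has content, and this remains true if one prescribes the dimension of an eigenspace. In particular, no bound on these dimensions holds even for almost all $P$. The order of magnitude $X/\log X$ is optimal.

As in \cite{AT1} and \cite{AT3}, the counterexamples come from non-cyclic components of class groups. Put
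\[
	\rho_P=\dim_{A/P}\big(A/P\otimes_{\bF_p}(\Pic Y_P)[p]\big)(\omega_P^{-n}).
\]
Theorem \ref{thmKV} follows from a computation of the moments of $\rho_P$.

\begin{theorem}\label{thmmom}
Let $q\geq3$ and $r\geq1$. There are $c>0$, $e_0$ and $s_0$ such that for $e\geq e_0$ and $s\geq s_0$ not divisible by $q-1$, the average of $\prod_{i=0}^{r-1}(Q^{\rho_P}-Q^i)$ over the primes of degree $es$ differs from $1$ by at most $Q^{-cs}$.
\end{theorem}

The value $1$ is the Cohen-Lenstra prediction. Heuristics of this kind for $p$-torsion in characteristic $p$ were proposed by Cais, Ellenberg and Zureick-Brown \cite{CEZ}. For torsion prime to $p$ there are the theorems of Ellenberg, Venkatesh and Westerland \cite{EVW} and of Landesman and Levy \cite{LL}, in which $q$ is large in terms of the moment. Here $q$ and $r$ are unrelated: only the field of values of the character has to be large.

The rank $\rho_P$ is the corank of a matrix depending linearly on an irreducible factor of $P$ over $\bF_Q$. We average over progressions of polynomials on which a Wronskian is constant, a variant of the device of fixing the derivative in Sawin and Shusterman \cite{SS}. Section \ref{secdet} reduces these averages to a transversality statement at infinity, in the manner of Hooley and Katz \cite{HK} and Skorobogatov \cite{SKO}. That statement is proved in section \ref{sectrans}, which is the heart of the paper. Its last step adapts the folded Wronskian argument of Guruswami and Kopparty \cite{GK}. In section \ref{secmom} we set the resulting power saving against an exponential bound on Betti numbers, as in Sawin \cite{SAW}, and pass to primes. Section \ref{secKV} deduces the theorems.

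\section{Notation}\label{secnot}

We fix $q\geq3$ and $r\geq1$. The integer $s$ is not divisible by $q-1$, and until the end of section \ref{secmom} it is large in terms of $q$ and $r$. Put
\[
	N=\lfloor s/(q-1)\rfloor,\qquad S=(q-1)(N+1),
\]
so that $1\leq S-s\leq q-2$.

\subsection{The Cartier operator}
Let $K$ be a field containing $\bF_q$. We denote by $V_j\subset K[T]$ the space of polynomials of degree less than $j$. We also view its elements as binary forms of degree $j-1$, so that they may have zeros at $\infty$. For a polynomial or form $h$ we define $h^{(q)}$ by $h^{(q)}(T^q)=h^q$. Put
\[
	\cC\Big(\sum_j c_jT^j\Big)=\sum_j c_{qj+q-1}T^j,
	\qquad L_fu=(-1)^s\,\cC(fu).
\]
These operators are $K$-linear, and
\begin{equation}\label{semilin}
	L_f(h(T^q)u)=h\,L_fu.
\end{equation}
The pairing $(f,u)\mapsto L_fu$ on the free $K[T^q]$-module $K[T]$ is perfect. The formula defining $\cC$ remains valid in the coordinate $T-x$ on the source and $T-x^q$ on the target. The map $\cC\colon V_{qj+q-1}\to V_j$ commutes with reversing the coefficients, so the formula is also valid at $\infty$.

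For $f$ of degree $s$, comparing degrees shows that $L_f$ preserves $V_N$ and that all its fixed vectors lie in $V_N$. We define
\[
	\rho(f)=\dim_K\ker(1-L_f).
\]

\begin{lemma}\label{lemrho}
We have $\rho(f)=O_q(s/\log s)$ for all $f$ of degree $s$.
\end{lemma}

\begin{proof}
Let $k\geq1$ and suppose $k\rho(f)>N+kq^{k}$. By a dimension count there is a nonzero $\Phi(X)=\sum_{i<k}u_iX^i$ with $u_i\in\ker(1-L_f)$ and $\Phi(T^{q^{k}})=0$. By (\ref{semilin}), $L_f$ maps $\Phi(T^{q^{j+1}})$ to $\Phi(T^{q^j})$. So $\Phi$ has $k+1$ roots in $K[T]$, which is absurd. Hence $\rho(f)\leq N/k+q^k$. Take $k=\lceil\frac12\log_qs\rceil$.
\end{proof}

\subsection{Counting}
By $\bF$ we denote a finite extension of $\bF_q$ with $z$ elements. Estimates of the form $O(z^\sigma)$ are for $z\to\infty$. Their constants may depend on $s$, but not on $\bF$ or on any polynomials over $\bF$. A constructible set of dimension at most $\sigma$ has $O(z^\sigma)$ points, uniformly in algebraic families.

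For a square matrix $M$ over $\bF$ we let $I_r(M)$ be the number of linearly independent $r$-tuples in $\ker M$. For $f\in\bF[T]$ of degree $s$ we abbreviate
\[
	I_r(f)=I_r(1-L_f)=\prod_{i=0}^{r-1}(z^{\rho(f)}-z^i).
\]
Lemma \ref{lemrho} gives the \emph{trivial bound} $I_r(f)\leq z^{o(s)}$.

\subsection{Deficiency}
The \emph{deficiency} of a finite family of elements over a field is the number of its members minus its transcendence degree. Deleting that many suitable members leaves an algebraically independent family. The deficiency is invariant under invertible affine substitutions and superadditive on disjoint subfamilies. It grows by at most $k$ if $k$ elements are adjoined to the field.

\section{Points on determinantal varieties}\label{secdet}

Let $M_1,\dots,M_t$ be $k\times k$ matrices of linear forms in $(x_0,x)\in\bF\times\bF^h$, with $k\geq r$. Call a nonzero $x\in\overline\bF{}^h$ \emph{singular} if there are tensors $\sum_{l=1}^r\lambda_{\nu l}\otimes v_{\nu l}$ $(1\leq\nu\leq t)$, not all zero, such that
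\[
	\lambda_{\nu l}M_\nu(0,x)=0,\quad M_\nu(0,x)v_{\nu l}=0,\quad
	\sum_{\nu,l}\lambda_{\nu l}M_\nu(0,y)v_{\nu l}=0\ \text{ for all }y.
\]

\begin{proposition}\label{propdet}
Let $\sigma\geq0$. Assume that the singular $x$ form a set of dimension at most $\sigma$, and that all $M_\nu(1,x)$ have corank at most $\rho$. Then for $0\leq r_\nu\leq r$ we have
\[
	\sum_{x\in\bF^h}\prod_\nu I_{r_\nu}(M_\nu(1,x))
	=z^h+O\big(z^{(h+\sigma+tr^2+1)/2}+z^{\sigma+tr\rho}+z^{h+r-k}\big),
\]
with a constant depending only on $p,h,k,r,t$.
\end{proposition}

\begin{proof}
Define singular points $(x_0:x)\in\bP^h$ in the same way, letting $(y_0,y)$ run over all of $\overline\bF{}^{h+1}$. They form a closed set, since the tensors vary in a projective variety. This set meets $x_0=0$ in dimension at most $\sigma-1$, so it has dimension at most $\sigma$. Let $\Sigma$ be its union with the set of $(0:x)$ with $x$ singular. Then $\Sigma$ is closed and $\dim\Sigma\leq\sigma$.

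Put $c=tk^2$ and $d=h-\sum r_\nu^2$. The graph of $(M_\nu)_\nu$ embeds $\bP^h$ as a linear subspace of codimension $c$ in $\bP=\bP(\bF^{h+1}\oplus\Mat_k^t)$. Let
\[
	Z\subset\bP\times\prod_\nu\Gr(r_\nu,k)
\]
be the locus where the $\nu$-th matrix kills the $\nu$-th subspace for every $\nu$. It is a projective bundle over the Grassmannians, hence smooth of dimension $d+c$. The projection $\pi\colon Z\to\bP$ is semismall. Indeed, the locus with coranks $\rho_\nu\geq r_\nu$ has codimension $\sum(\rho_\nu^2-r_\nu^2)$ in the image, and its fibres have dimension $\sum r_\nu(\rho_\nu-r_\nu)$. So $\cK=R\pi_*\bQ_\ell[d+c]$ is perverse.

Let $X=\pi^{-1}(\bP^h)$ and $X^\circ=X-\pi^{-1}(\Sigma)$. Then $X$ is the zero scheme of a section of a vector bundle of rank $k\sum r_\nu$ on $\bP^h\times\prod\Gr(r_\nu,k)$. A nonzero linear form annihilating the differential of this section is a family of tensors as above. Hence $X^\circ$ is smooth of pure dimension $d$.

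We compare geometric cohomology groups. The complement of a hyperplane is affine. Applying Artin vanishing and the exactness of extension by zero along affine open immersions \cite[\S4.1]{BBD} to $c$ successive hyperplane sections, we obtain
\[
	\rH^j(Z)\cong\rH^j(X)\quad(j<d),\qquad
	\cK|_{\bP^h}[-c]\in{}^pD^{\geq0}.
\]
Since $i^!$ is left exact for the inclusion $i$ of $\Sigma$, the cohomology of $\cK|_{\bP^h}[-c]$ with supports in $\Sigma$ vanishes in degrees less than $-\sigma$. Therefore
\[
	\rH^j(Z)\cong\rH^j(X^\circ)\qquad(j<d-\sigma-1).
\]
For a smooth variety $Y$ of pure dimension, $|Y(\bF)|z^{-\dim Y}$ is the alternating sum of the traces of the inverse of Frobenius on the $\rH^j(Y)$. By \cite{DEL} the eigenvalues in degree $j$ have absolute value at most $z^{-j/2}$. Thus
\[
	|X^\circ(\bF)|z^{-d}=|Z(\bF)|z^{-d-c}+O(z^{-(d-\sigma-1)/2}).
\]
The constant is uniform because the $X^\circ$ form one algebraic family.

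Counting the points of the projective bundle $Z$ and multiplying by $\prod|\GL_{r_\nu}(\bF)|$ gives
\[
	\sum_{(\bP^h-\Sigma)(\bF)}\ \prod_\nu I_{r_\nu}(M_\nu)
	=\frac{z^{h+1}}{z-1}+O\big(z^{(h+\sigma+tr^2+1)/2}+z^{h+r-k}\big).
\]
The same argument applies to the hyperplane $x_0=0$, with main term $z^h/(z-1)$. Subtract the two formulas. The omitted points of $\Sigma$ with $x_0\neq0$ contribute $O(z^{\sigma+tr\rho})$.
\end{proof}

\section{Transversality}\label{sectrans}

In this section $K$ is algebraically closed. Put
\[
	\eta=\frac1{8q^2},\qquad m=\Big\lfloor\frac{\eta s}{4q}\Big\rfloor,
	\qquad m_0=\Big\lfloor\frac m{2q}\Big\rfloor.
\]
We fix $t\in\{1,2\}$ and an integer $B$ with
\begin{equation}\label{range}
	\eta s<B\leq s\ \text{ if }t=1,\qquad \eta s<B\leq2\eta s\ \text{ if }t=2.
\end{equation}

\subsection{Progressions with constant Wronskian}
A monic polynomial is \emph{admissible} if it is squarefree and has no non-constant factor in $\bF_q[T]$. Let $\Gamma$ be the product of the primes of $\bF_q[T]$ of degree at most $s$.

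A \emph{tuple} is a family $(a_1,\dots,a_t,b,w)$ of monic polynomials with
\[
	\deg a_\nu=s-B,\qquad \deg b=B,\qquad \deg w=B-qm-1.
\]
It is \emph{regular} if the $a_\nu$ are admissible and
\begin{enumerate}
\item[(R1)] $w$ is squarefree and prime to $a_1\cdots a_tb$;
\item[(R2)] $W=b'w-bw'$ is prime to $\Gamma$ and has no root of multiplicity $\geq3$.
\end{enumerate}
These conditions are invariant under $b\mapsto b+wg(T^q)$ with $g\in V_{m+1}$. A regular tuple is \emph{balanced} if
\[
	L_{a_\nu w}(V_{N-qj})=V_{N-m-j}\qquad(1\leq\nu\leq t,\ 0\leq j\leq m_0).
\]
We view $a_\nu b$ and $a_\nu w$ as forms of degrees $S$ and $S-qm$. Their orders at $\infty$ are $S-s\leq q-2$ and $S-s+1\leq q-1$.

\begin{lemma}\label{lembal}
The regular tuples that are not balanced have codimension at least $m/2-q$.
\end{lemma}

\begin{proof}
Let $\tw$ be a form of degree $S-qm$ with no zero of order $\geq q$. Let $\kappa\neq0$ be a linear form on $V_{N-m-j}$ that vanishes on $L_{\tw}V_{N-qj}$. We claim that the $N-qj$ linear conditions $\kappa(\cC(yT^i))=0$, $i<N-qj$, on forms $y$ of degree $S-qm$ are independent.

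Otherwise there is a nonzero $u\in V_{N-qj}$ with $\kappa(\cC(yu))=0$ for all $y$. Two coprime binary forms of degrees $d_1,d_2$ generate all forms of degree $\geq d_1+d_2-1$. Hence $\kappa\circ\cC$ kills all multiples of the greatest common divisor $G$ of the forms $u$ and $\tw$. The forms $\cC(Gy)$, with $y$ of any degree congruent to $-2-\deg G$ modulo $q$, span a homogeneous ideal generated in degrees at most $N/q$. This ideal has no common zero, because $G$ has no zero of order $\geq q$. So it contains all forms of degree $\geq2N/q$, and in particular $V_{N-m-j}$. This contradicts $\kappa\neq0$ and proves the claim.

Letting $\kappa$ vary, we see that such $\tw$ have codimension at least $m-(q-1)j+1\geq m/2$. The monic polynomials of degree $s-qm-1$ have codimension at most $q$ among all forms, and $(a_\nu,w)\mapsto a_\nu w$ is a finite map onto them. The lemma follows.
\end{proof}

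\subsection{The matrix at infinity}
Fix a balanced tuple and one of the polynomials $a=a_\nu$. Put $f=ab$ and $\tw=aw$. The space $U=V_N\cap\ker L_{\tw}$ has dimension $m$. For nonzero $g\in V_{m+1}$ consider the map of $m$-dimensional spaces
\[
	M_g\colon U\to V_N/gV_{N-m},\qquad u\mapsto u-L_fu.
\]
A \emph{relation} is a linear form on $V_N$ that vanishes on $gV_{N-m}$ and on $(1-L_f)U$. A \emph{null tensor} is a tensor $\sum_{l=1}^r\lambda_l\otimes u_l$ in which the $\lambda_l$ are relations and $u_l\in\ker M_g$. Writing $u_l-L_fu_l=gv_l$, we define its \emph{derivative} to be the linear form
\[
	\partial(y)=\sum_l\lambda_l(yv_l)\qquad(y\in V_{m+1}).
\]
Given $\delta>0$, call $g$ \emph{degenerate} if there are null tensors for $a_1,\dots,a_t$, not all zero, such that the sum of their derivatives vanishes at $g/(T-x)$ for all but at most $\delta m$ of the roots $x\in K$ of $g$. This is a constructible condition. The aim of this section is the following.

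\begin{proposition}\label{proptrans}
There is a $\delta\in(0,\frac12)$, depending only on $q$ and $r$, such that the pairs consisting of a balanced tuple and a degenerate $g$ have codimension greater than $\delta m$.
\end{proposition}

We first introduce coordinates. The kernel of the surjection $L_{\tw}\colon K[T]\to K[T]$ is a direct summand of the $K[T^q]$-module $K[T]$. Choose a basis $\alpha=(\alpha_1,\dots,\alpha_{q-1})$ of it whose degrees are distinct modulo $q$. Then $c\mapsto c(T^q)\cdot\alpha$ identifies $\bigoplus_iV_{m_i}$ with $U$, where $\sum m_i=m$. As the tuple is balanced, $U\cap V_{N-qm_0}$ has dimension $m-(q-1)m_0$. Hence
\begin{equation}\label{degalpha}
	m_i\geq m_0,\qquad N-qm_i\leq\deg\alpha_i<N-q(m_i-1).
\end{equation}
Put $\beta_i=L_f\alpha_i$. If $u$ has coordinates $c$, the value of $u-L_fu$ at $x$ is
\[
	R_x(c)=\alpha(x)\cdot c(x^q)-\beta(x)\cdot c(x).
\]

Let $J\subset K$ be a set of simple roots of $g$ and put $D=m-|J|$. Write $g=g_1\prod_{x\in J}(T-x)$, with $g_1$ a form of degree $D$. To a relation $\lambda$ are attached scalars $\lambda_x$, independent of $J$, such that
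\begin{equation}\label{lambdax}
	\lambda(u)=\sum_{x\in J}\lambda_xu(x)\qquad(u\in g_1V_{N-D}).
\end{equation}
If $c_l$ are the coordinates of $u_l$, then $\partial(g/(T-x))=\sum_l\lambda_{l,x}(gv_l)'(x)$ equals
\begin{equation}\label{deriv}
	\sum_l\lambda_{l,x}\big(\alpha'(x)\cdot c_l(x^q)-\beta'(x)\cdot c_l(x)-\beta(x)\cdot c_l'(x)\big).
\end{equation}
Finally, assume $2D\leq m_0$ and put $G_J=g_1g_1^{(q)}$. For $u\in V_{N-2qD}$ we have
\begin{equation}\label{GJ}
	(1-L_f)(G_J(T^q)u)=G_J(T^q)u-G_JL_fu\in g_1V_{N-D}.
\end{equation}
So every relation satisfies
\begin{equation}\label{rowrel}
	\sum_{x\in J}\lambda_xR_x(G_Jc)=0\qquad\Big(c\in\bigoplus_iV_{m_i-2D}\Big).
\end{equation}

\subsection{Relations have large support}

\begin{lemma}\label{lemsupp}
Assume $2D\leq m_0$. A relation $\lambda$ with $\lambda_x=0$ for all $x\in J$ is zero.
\end{lemma}

\begin{proof}
There is a linear form $\kappa$ on $V_{N-m}$ with $\lambda\circ(1-L_f)=\kappa\circ L_{\tw}$. By (\ref{lambdax}), $\lambda$ vanishes on $g_1V_{N-D}$. By (\ref{GJ}), $\kappa$ vanishes on $G_JL_{\tw}V_{N-2qD}=G_JV_{N-m-2D}$. So $\lambda$ and $\kappa$ are sums of residue pairings with principal parts $\lambda^{[x]},\kappa^{[x]}\in X^{-1}K[X^{-1}]$ at the zeros $x\in\bP^1(K)$ of $g_1$ and $G_J$. Here $X=T-x$, or $X=1/T$ at $\infty$.

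The identity between $\lambda$ and $\kappa$ involves only jets along a divisor of degree at most $(3q+1)D\leq N$. It therefore holds point by point:
\begin{equation}\label{local}
	(-1)^s\lambda^{[x]}\equiv f\,\lambda^{[x^q]}(X^q)+\tw\,\kappa^{[x^q]}(X^q)\pmod{K[[X]]}.
\end{equation}
Let $o(x)\geq0$ be the pole order of $\lambda^{[x]}$.

Suppose $o(\infty)>0$. The first term on the right has a pole of order at least $q\,o(\infty)-(q-2)>o(\infty)$. The second term cannot cancel it, since the orders of $f$ and $\tw$ at $\infty$ differ modulo $q$. So $o(\infty)=0$.

Now let $x$ be finite. Let $\xi,\zeta\in K[[X^q]]$, not both divisible by $X$, and put $h=b\xi+w\zeta$. Then $h'w-hw'=\xi W$ and $b'h-bh'=\zeta W$, so $\ord_xh\leq1+\ord_xW$. With (\ref{local}) this gives
\begin{equation}\label{poles}
	o(x)\geq q\,o(x^q)-1-\ord_xW-\ord_xa\geq q\,o(x^q)-4.
\end{equation}
Suppose $o(x)>0=o(x^q)$. Since $\tw$ is squarefree, (\ref{local}) forces $o(x)\geq q-1\geq2$. By (\ref{poles}) we get $o(x^{1/q^i})\geq2$ for all $i\geq0$. The support of $o$ is finite, so $x$ is periodic under $x\mapsto x^q$. Then $x^q$ is one of the $x^{1/q^i}$, a contradiction.

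Thus the support of $o$ is stable under $x\mapsto x^q$. If it is not empty, it contains the $k\leq D$ roots of some prime factor of $\Gamma$. At these roots $W$ does not vanish, and $a$ does not vanish at all of them. Summing (\ref{poles}) over them gives $(q-1)\sum o(x)\leq2k-1$, which is impossible.
\end{proof}

\subsection{Specialization to Frobenius chains}

\begin{lemma}\label{lemchain}
There is a $\delta_1>0$, depending only on $q$ and $r$, with the following property. Let $K_1\subset K$ be an algebraically closed field over which $\alpha$ is defined. Assume that $D\leq\delta_1m$, and that the elements $x$ and $\beta_i(x)$, for $x\in J$ and $1\leq i<q$, are algebraically independent over $K_1$. Let $\theta\in\{1,q\}$. Then a null tensor satisfying
\begin{equation}\label{star}
	\sum_l\lambda_{l,x}\,c_l(x^\theta)=0\qquad(x\in J)
\end{equation}
is zero.
\end{lemma}

\begin{proof}
Put $k=4q^r+r$, $M=\lfloor m_0/(4qk)\rfloor$ and $D'=(2k+1)D$. Choose $\delta_1$ so small that $6D'\leq M$. Suppose that the tensor is nonzero.

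\emph{Step 1: the specialization.}
Partition $J$ into $M$ \emph{chains} of $k$ elements each and sets $J_1,\dots,J_{q-1}$, with
\[
	|J_1|=m_1-D-kM,\qquad |J_i|=m_i\quad(i\geq2).
\]
Choose a set $Y$ of $M$ points of $K_1$, one for each chain. To the elements $x$ of the chain of $y\in Y$ assign the values $\bar x=y,y^q,\dots,y^{q^{k-1}}$. By the \emph{points} of this chain we mean $y,y^q,\dots,y^{q^k}$. Assign also a value $\bar x\in K_1$ to each $x\in\bigcup J_i$. With general choices, the points of the chains and the $\bar x,\bar x^q$ for $x\in\bigcup J_i$ are all distinct and are not roots of $\alpha_1$. Put $Z=\prod_{x\in J_1}(T-\bar x)$.

For each $x$ in a chain choose $\varepsilon_x\in K_1^\times$, and consider the equations
\begin{equation}\label{chaineq}
	\varphi(\bar x^q)=\varepsilon_x\varphi(\bar x),\qquad \varphi\in ZV_{kM+D}.
\end{equation}
For general $\varepsilon_x$, no nonzero solution of (\ref{chaineq}) vanishes at $D$ points of $Y$. Indeed, for each set of $D$ points this asks for the non-vanishing of a determinant of size $kM+D$, and that determinant is nonzero when all $\varepsilon_x$ are $0$. We fix such a choice.

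By algebraic independence there is a valuation ring of $K$, containing $K_1$ and with residue field $K_1$, under which
\begin{itemize}
\item every $x\in J$ reduces to $\bar x$;
\item for $x$ in a chain, $\beta(x)$ reduces to $(\varepsilon_x\alpha_1(\bar x),0,\dots,0)$;
\item for $x\in J_i$, both $1/\beta_i(x)$ and the $\beta_{i'}(x)/\beta_i(x)$ with $i'\neq i$ reduce to $0$.
\end{itemize}
For $x\in J_i$ we divide $R_x$ by $-\beta_i(x)$ and multiply the $\lambda_{l,x}$ by the same factor. The rows $R_x$ then reduce to
\[
	\bar R_x(c)=\begin{cases}
	\alpha(\bar x)\cdot c(\bar x^q)-\varepsilon_x\alpha_1(\bar x)c^{1}(\bar x)&\text{if $x$ is in a chain},\\
	c^{i}(\bar x)&\text{if }x\in J_i,
	\end{cases}
\]
where $c^i$ is the $i$-th component of $c$.

\emph{Step 2: the limit tensor.}
Scale $G_J$ so that it is integral with nonzero reduction. This reduction has at most $2D$ roots. Delete from $J$ every chain having such a root among its points, and every $x\in\bigcup J_i$ for which $\bar x$ is such a root. The remaining set $J'$ has $m-|J'|\leq D'$. The reduction $\bar G$ of
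\[
	G_{J'}=G_J\prod_{x\in J-J'}(T-x)(T-x^q)
\]
is nonzero at the points of the remaining chains and at all $\bar x$ with $x\in J'$.

By Lemma \ref{lemsupp} the tensor $\sum_l(\lambda_{l,x})_{x\in J'}\otimes c_l$ is nonzero. Scale it so that it is integral with nonzero reduction, and write the reduction as $\sum_l\mu_l\otimes\bar c_l$ with the fewest possible terms. There are between $1$ and $r$ terms, and both families are linearly independent. The conditions $R_x(c_l)=0$, (\ref{rowrel}) and (\ref{star}) are linear in the tensor, so they pass to the limit:
\begin{gather}
	\bar R_x(\bar c_l)=0\qquad(x\in J),\label{lim1}\\
	\sum_{x\in J'}\mu_{l,x}\bar R_x(\bar Gc)=0\qquad\Big(c\in\bigoplus_iV_{m_i-2D'}\Big),\label{lim2}\\
	\sum_l\mu_{l,x}\,\bar c_l(\bar x^\theta)=0\qquad(x\in J').\label{lim3}
\end{gather}
By (\ref{lim1}) we have $\bar c_l=(\varphi_l,0,\dots,0)$, where the $\varphi_l$ are independent solutions of (\ref{chaineq}). In particular, at every point of the chain of $y$ the vector $(\varphi_l)_l$ is a nonzero multiple of $(\varphi_l(y))_l$.

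\emph{Step 3: polynomials of small degree.}
We claim that there are polynomials $h_l$ of degree less than $2M$, not all zero, such that for every remaining chain
\begin{equation}\label{fold}
	\sum_l\varphi_l(y)\,h_l(y^{q^\tau})=0\qquad(0\leq\tau<k).
\end{equation}
We use the following remark. Let $\Xi\subset K_1$ be finite, and suppose that $\sum_{\xi\in\Xi}\gamma(\xi)v(\xi)=0$ for all $v\in V_j$. Then the numerator $h$ of $\sum\gamma(\xi)/(T-\xi)$ has degree less than $|\Xi|-j$, and $h(\xi)=\gamma(\xi)\prod_{\xi'\neq\xi}(\xi-\xi')$.

Assume first that $\mu_{l,x}\neq0$ for some $l$ and some $x$ in a chain or in $J_1$. Let $\Xi$ consist of the points of the remaining chains and the $\bar x$ with $x\in J_1\cap J'$. Then $|\Xi|\leq m_1+M$. For $c=(v,0,\dots,0)$, equation (\ref{lim2}) reads $\sum_{\Xi}\gamma_l(\xi)v(\xi)=0$. The $\gamma_l$ are not all zero: within a chain, look at the first $x$ with $\mu_{l,x}\neq0$. The remark yields $h_l$ of degree less than $M+2D'$. If $\xi$ is a point of the chain of $y$, then $(\gamma_l(\xi))_l$ is a linear combination of the vectors $(\mu_{l,x})_l$ with $x$ in that chain. So (\ref{fold}) follows from (\ref{lim3}).

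In the remaining case the $\mu_l$ vanish on the chains, and some $\mu_l$ is nonzero on $J_i$ for some $i\geq2$. Take $c$ concentrated in the $i$-th component in (\ref{lim2}), and $\Xi=\{\bar x:x\in J_i\cap J'\}$. The remark yields $h_l$ of degree less than $2D'$, not all zero. By (\ref{lim3}) the polynomial
\[
	\sum_lh_l(T)\,(\varphi_l/Z)(T^\theta)
\]
vanishes on $\Xi$. Its degree is less than $2D'+q(kM+D)\leq m_0-D'\leq|\Xi|$, so it is zero. Evaluating it at $y^{q^\tau}$ gives (\ref{fold}).

\emph{Step 4: a determinant with too many roots.}
Rewriting the nonzero tensor $\sum h_l\otimes\varphi_l$, we may assume that both families are linearly independent, of cardinality $r'\in[1,r]$, and that the $h_l$ have distinct degrees. The determinant
\[
	\det\big(h_l(T^{q^\tau})\big)_{1\leq l\leq r',\ 0\leq\tau<r'}
\]
is nonzero, since by the rearrangement inequality its expansion has a unique term of largest degree. Its degree is less than $2Mq^r$.

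By the choice of the $\varepsilon_x$, at least $M-3D\geq M/2$ of the remaining chains have $\varphi_1(y)\neq0$. For each of these, (\ref{fold}) shows that the determinant vanishes at $y^{q^\tau}$ for $0\leq\tau\leq k-r$. So it has more than $2Mq^r$ roots, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{proptrans}}
In this proof the constants in $O(\delta m)$ depend only on $q$ and $r$.

Suppose that the set of degenerate pairs contains an irreducible variety over $\overline\bF_q$ of codimension at most $\delta m$. We work at its geometric generic point. Any subfamily of the coefficients of $a_1,\dots,a_t,b,w,g$ has deficiency at most $\delta m$ over the field generated by the others. Let $K_1$ be the algebraic closure of $\bF_q(a_1,\dots,a_t,w)$, and choose the bases $\alpha$ over $K_1$. There is a set $J$ of $m-O(\delta m)$ simple roots of $g$, algebraically independent over $K_1$, at which the sum over $\nu$ of the expressions (\ref{deriv}) vanishes.

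Fix $\nu$. Since $\alpha$ extends to a basis of $K[T]$ over $K[T^q]$, the map $y\mapsto(L_y\alpha_i)_i$ from $K[T]$ to $K[T]^{q-1}$ is onto. Moreover $a_\nu$ is prime to $\prod_{x\in J}(T^q-x)^2$, which has degree at most $B$. So the $\beta_i(x)$ and $\beta_i'(x)$, $x\in J$, are affine functions of $b$ with independent linear parts. After deleting $O(\delta m)$ elements of $J$ we may therefore assume, for each $\nu$, that
\begin{equation}\label{indep}
	x,\ \beta_i(x),\ \beta_i'(x)\quad(x\in J)\quad\text{are algebraically independent over }K_1.
\end{equation}

The rows $R_x$, $x\in J$, are then linearly independent. To see this, keep only their terms in $\beta(x)$, and specialize $\beta(x)$ to the $i$-th unit vector for at most $m_i$ values of $x$. So $M_g$ has corank at most $D=O(\delta m)$.

The entries of $M_g$ are determined by $g$ and its roots, by the $\alpha(x)$ and $\beta(x)$ with $x\in J$, and by $O(\delta m)$ further elements, namely the classes of the $\alpha_i$ and $\beta_i$ modulo the form $g_1$. Choosing the $\lambda_l$ and $c_l$ takes at most $2rD$ more. We refer to all these $O(\delta m)$ elements as \emph{auxiliary}.

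\emph{Case $t=1$.} Adjoin to the algebraic closure of $K_1(g)$ the $\beta(x)$ and the auxiliary elements. By (\ref{indep}), the $\beta_i'(x)$ have deficiency $O(\delta m)$ over this field. The vanishing of (\ref{deriv}) is an affine equation for $\beta'(x)$ with coefficients in this field. So its linear part vanishes for all but $O(\delta m)$ values of $x$. For those $x$ we have (\ref{star}) with $\theta=1$.

\emph{Case $t=2$.} We may assume that the tensor for $a_1$ is nonzero, and we let $\alpha$ and $\beta$ refer to $a_1$. Let $K_2$ be the algebraic closure of $\bF_q(a_2,b,w,g)$. The surjective $K[T^q]$-linear forms $L_{a_1w}$ and $u\mapsto\det(u,\alpha_1,\dots,\alpha_{q-1})$ have the same kernel, so they differ by a constant $\gamma$. In particular $\alpha$ determines the monic polynomial $a_1w$, and the coefficients of $\alpha$ have transcendence degree at least $\deg a_1-\delta m$ over $K_2$. By (\ref{degalpha}) their number is at most $\deg a_1+\deg w+q^2$. So their deficiency is at most $\deg w+O(\delta m)$.

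The moduli
\[
	w^{q-1},\qquad(T-x)^2,\qquad(T^q-x)^2\qquad(x\in J)
\]
are pairwise coprime. By (\ref{range}) their total degree is at most $N-qm$. So the coordinates of the residues of the $\alpha_i$ are independent linear forms in the coefficients of $\alpha$.

Let $y$ be a root of $w$. The residues of the $\alpha_i$ modulo $(T-y)^q$ form a basis of the kernel of $u\mapsto(L_{a_1w}u)(y^q)$, and this kernel contains $(T-y)^{q-1}$. Hence the $\alpha_i$ are linearly dependent modulo $(T-y)^{q-1}$, so a determinant of size $q-1$ vanishes. The residues modulo $w^{q-1}$ thus have deficiency at least $\deg w$. It follows that the residues modulo the $(T-x)^2$ and $(T^q-x)^2$ have deficiency $O(\delta m)$ over $K_2$.

Now adjoin to $K_2$ the constant $\gamma$, the auxiliary elements for both tensors, the $\alpha(x)$, and the residues of $\alpha$ modulo the $(T^q-x)^2$. The resulting field contains the residues of $a_1b$ modulo $(T^q-x)^2$, and hence $\beta(x)$ and $\beta'(x)$. It also contains the $\lambda_{l,x}$, the coefficients of the $c_l$, and the values (\ref{deriv}) for $a_2$. Over this field the $\alpha_i'(x)$ have deficiency $O(\delta m)$. Our equation at $x$ is affine in $\alpha'(x)$. As before we obtain (\ref{star}), now with $\theta=q$, for all but $O(\delta m)$ values of $x$.

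In both cases, delete the exceptional $x$ from $J$. If $\delta$ is small enough, Lemma \ref{lemchain} shows that the tensor is zero. This contradiction proves the proposition. \qed

\section{Moments}\label{secmom}

Call a balanced tuple \emph{good} if its degenerate $g$ have codimension at least $\delta m/2$ in $V_{m+1}$. By Lemma \ref{lembal} and Proposition \ref{proptrans}, the regular tuples that are not good have codimension at least $\delta m/2$.

\subsection{Sums over progressions}

\begin{lemma}\label{lemprog}
For a good tuple over $\bF$, a nonzero $E\in\bF[T]$ and $g_0\in V_{m+1}$, we have
\[
	\sum_{\substack{g\in V_{m+1}\\ g\equiv g_0\ (E)}}\ \prod_{\nu=1}^t
	\Big(I_r\big(a_\nu(b+wg(T^q))\big)-1\Big)=O(z^{m+1-\delta m/5}),
\]
where $g_0$ and $g$ have coefficients in $\bF$.
\end{lemma}

\begin{proof}
If $\deg E>\delta m/4$ the trivial bound suffices, so assume $\deg E\leq\delta m/4$. The map
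\[
	\iota_\nu\colon V_N\to V_{N-m}\oplus V_N,\qquad u\mapsto(L_{a_\nu w}u,\ u-L_{a_\nu b}u)
\]
is injective. Indeed, a nonzero element of its kernel would give, for every $g$, a nonzero null tensor with derivative zero. So
\[
	M_\nu(x_0,x)\colon V_{N-m}\to\coker\iota_\nu,\qquad v\mapsto(x_0v,\ (x_0g_0+x)v)
\]
is a square matrix of linear forms in $x_0$ and $x\in EV_{m+1-\deg E}$.

By (\ref{semilin}), the kernel of $M_\nu(1,g-g_0)$ is isomorphic with the fixed space of $L_{a_\nu(b+wg(T^q))}$. The kernel and the left kernel of $M_\nu(0,x)$ are identified with $\ker M_x$ and with the space of relations. If $x$ is singular, we thus obtain null tensors, not all zero, the sum of whose derivatives vanishes on all multiples of $E$. So $x$ is degenerate.

Expand the product and apply Proposition \ref{propdet} to each term, with $r_\nu\in\{0,r\}$, $\sigma=m+1-\delta m/2$, $k=N-m$ and $\rho=o(s)$. The main terms cancel, and the error terms are as stated.
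\end{proof}

\subsection{Linear and bilinear sums}
For monic $f\in\bF[T]$ of degree $s$, put $F(f)=I_r(f)-1$ if $f$ is admissible and $F(f)=0$ otherwise. Writing $\bE$ for the average over monic polynomials of the relevant degrees, we define
\[
	\mathcal S_t(\bF)=\bE_{a_1,\dots,a_t}\Big(\bE_b\prod_{\nu=1}^tF(a_\nu b)\Big)^2.
\]

\begin{lemma}\label{lemlarge}
We have $\mathcal S_t(\bF)=O(z^{-\delta m/6})$.
\end{lemma}

\begin{proof}
Fix admissible $a_\nu$, as the others contribute nothing, and put $\Phi(b)=\prod_\nu F(a_\nu b)$. Let $b$ satisfy $\Phi(b)\neq0$, so that $b$ is squarefree and prime to the $a_\nu$. We first compute the proportion $\vartheta(b)$ of the $w$ for which the tuple is regular.

At a prime $\pi$ of $\bF[T]$, conditions (R1) and (R2) depend only on $w$ modulo $\pi^4$. If $\pi\mid b$ they amount to $\pi\nmid w$, which has density $1-|\pi|^{-1}$. If $\pi\nmid b$, the formula $W=-b^2(w/b)'$ shows that their density $\vartheta_\pi$ does not depend on $b$. Failure at a root of $a_1\cdots a_tb\,\Gamma$ imposes at least one linear condition on $w$. Failure at any other point imposes at least two, in every characteristic. So $1-\vartheta_\pi$ is $O(|\pi|^{-1})$ for $O(1)$ primes and $O(|\pi|^{-2})$ for the others.

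Since $\deg w\geq4m$, the conditions at any $m$ points are independent. Hence the $w$ that fail at $m$ or more points have codimension at least $m$. Every $w$ fails at $O(1)$ primes, because $W\neq0$. Inclusion-exclusion over squarefree moduli of degree at most $m$ therefore gives
\[
	\vartheta(b)=\Theta\prod_{\pi\mid b}\frac{1-|\pi|^{-1}}{\vartheta_\pi}+O(z^{-m}),
	\qquad\Theta=\prod_\pi\vartheta_\pi=1+O(z^{-1}).
\]
For monic squarefree $\fd$ put $\gamma(\fd)=\prod_{\pi\mid\fd}\big(\vartheta_\pi/(1-|\pi|^{-1})-1\big)$. Each factor is $O(|\pi|^{-1})$, so $\sum_{\deg\fd\leq B}|\gamma(\fd)|=O(1)$. The formula for $\vartheta(b)$ becomes
\[
	1=\Theta^{-1}\vartheta(b)\sum_{\fd\mid b}\gamma(\fd)+O(z^{-m}).
\]
Multiplying by $\Phi(b)$ and averaging, we find
\begin{equation}\label{sieved}
	\bE_b\Phi(b)=\Theta^{-1}\sum_{\fd}\gamma(\fd)\,
	\bE_{b,w}\big(\mathbf 1_{\mathrm{regular}}\,\mathbf 1_{\fd\mid b}\,\Phi(b)\big)+O(z^{-m/2}).
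\end{equation}

In the inner average replace $b$ by $b_g=b+wg(T^q)$ and average also over $g\in V_{m+1}$. Fix a regular tuple. Then $b_g$ is prime to $w$, and $a_\nu b_g$ is squarefree if and only if $b_g$ is prime to $a_\nu W$. So the condition that $\fd\mid b_g$ and that all $a_\nu b_g$ are admissible depends only on which prime factors of $\fd\,a_1\cdots a_tW\Gamma$ divide $b_g$. Its indicator function is a linear combination of $O(1)$ functions $\mathbf 1_{E\mid b_g}$, with coefficients $O(1)$ and with $E$ squarefree and prime to $w$. The condition $E\mid b_g$ puts $g$ in one residue class modulo $E^{(q)}$.

By Lemma \ref{lemprog}, the average over $g$ is $O(z^{-\delta m/5})$ if the tuple is good. The other regular tuples form a proportion $O(z^{-\delta m/2})$, and for them we use the trivial bound. So (\ref{sieved}) gives
\[
	\bE_{a_1,\dots,a_t}|\bE_b\Phi(b)|=O(z^{-\delta m/5}).
\]
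One more application of the trivial bound finishes the proof.
\end{proof}

\subsection{Descent to a fixed field}
From now on $C$ denotes constants depending only on $q$ and $r$.

\begin{proposition}\label{propfixed}
For every $Q=q^e$ we have $\mathcal S_t(\bF_Q)\leq C^sQ^{-\delta m/6}$.
\end{proposition}

\begin{proof}
The ingredients of $F(f)$ are point counts.
\begin{itemize}
\item $z^{r(N-r)}I_r(f)$ counts the $u_1,\dots,u_r\in V_N$ and $\lambda_1,\dots,\lambda_r\in V_N^*$ such that $L_fu_i=u_i$ and $(\lambda_i(u_j))$ is the identity matrix.
\item The indicator that $f$ is squarefree counts the $x,y\in V_s$ with $xf+yf'=1$.
\item The indicator that $f$ has no non-constant factor in $\bF_q[T]$ equals $\sum_G\mu(G)\,|\{h:f=Gh\}|$, where $G$ runs over the monic elements of $\bF_q[T]$ of degree at most $s$ and $\mu$ is the M\"obius function of $\bF_q[T]$.
\end{itemize}
So, up to a fixed power of $z$, $\mathcal S_t(\bF)$ is a signed sum of at most $C^s$ point counts of affine varieties over $\bF_q$, each defined by equations of degree at most $3$ in at most $Cs$ variables. By Wan and Zhang \cite[\S1.1]{WZ}, a subvariety of $\mathbb A^k$ defined by equations of degree at most $d$ has total compactly supported Betti number less than $3(24d+12)^k$. The trace formula gives
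\[
	\mathcal S_t(\bF_{q^e})=\sum_jc_j\gamma_j^e\qquad(e\geq1),
\]
with distinct complex numbers $\gamma_j$ and nonzero integers $c_j$ such that $\sum|c_j|\leq C^s$. Now $\max|\gamma_j|=\limsup_e|\mathcal S_t(\bF_{q^e})|^{1/e}$, and this is at most $q^{-\delta m/6}$ by Lemma \ref{lemlarge}.
\end{proof}

\subsection{Sums over irreducible polynomials}

\begin{theorem}\label{thmprimes}
There is a $c>0$, depending only on $q$ and $r$, such that for all $Q=q^e$ and all large $s$ not divisible by $q-1$ we have
\[
	\Big|\sum_f\big(I_r(f)-1\big)\Big|\leq C^sQ^{(1-c)s},
\]
where $f$ runs over the monic irreducible polynomials of degree $s$ in $\bF_Q[T]$.
\end{theorem}

\begin{proof}
We use Heath-Brown's identity \cite{HB}. Let $\Lambda$ be the von Mangoldt function of $\bF_Q[T]$, let $\mu_0$ be the M\"obius function restricted to degrees at most $\eta s$, and put $k=1/\eta$. The difference between $1*\mu_0$ and the unit for convolution is supported in degrees greater than $\eta s$, so its $k$-th convolution power vanishes in degrees at most $s$. As $\Lambda*1=\deg$, we have in degree $s$
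\[
	\Lambda=\sum_{j=1}^k(-1)^{j-1}\binom kj\,{\deg}*1^{*(j-1)}*\mu_0^{*j}.
\]
Insert this in $\bE_f\Lambda(f)F(f)$ and fix the degrees of the $2j$ factors. There are at most $C^s$ choices. Note that a polynomial of degree at most $s$ has at most $(2k)^s$ factorizations into $2j$ monic factors.

Suppose that some factor $b$ has degree $B>\eta s$. Then it carries a constant weight. Grouping the other factors into $a$ and applying Cauchy-Schwarz bounds the term by $C^s\mathcal S_1(\bF_Q)^{1/2}$.

Otherwise some product $b$ of factors has degree $B\in(\eta s,2\eta s]$. The term then has the form $\bE_{a,b}\,x(a)y(b)F(ab)$ with $|x|,|y|\leq C^s$. Two applications of Cauchy-Schwarz bound it by $C^s\mathcal S_2(\bF_Q)^{1/4}$.

By Proposition \ref{propfixed} we obtain $|\bE_f\Lambda(f)F(f)|\leq C^sQ^{-\delta m/24}$. The admissible prime powers are the irreducible $f$ not lying in $\bF_q[T]$. The at most $q^s$ other irreducible $f$ are covered by the trivial bound.
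\end{proof}

\section{Kummer-Vandiver}\label{secKV}

\subsection{Eigenspaces and the Cartier operator}
The following makes explicit, for our characters, the exact sequences of \cite{TAE} on which \cite{AT1} and \cite{AT3} rest.

\begin{proposition}\label{proplink}
Let $s\geq2$ be not divisible by $q-1$, let $P$ be a prime of degree $d=es$, and let $f$ be a monic irreducible factor of $P$ in $\bF_Q[T]$. Then
\[
	\rho_P=\rho(f),\qquad \dim H_P(\omega_P^{-n-1})=\max(\rho(f)-1,0).
\]
\end{proposition}

\begin{proof}
Put $K=A/P$ and $Y_P=\Spec\mathcal O$. Let $\theta\in K$ be the class of $T$, let $\mathfrak P$ be the prime above $P$, and let $\Omega$ be the module of differentials of $\mathcal O$ over $\bF_q$, with its $q$-Cartier operator $\mathrm c$. The factors of $P$ are conjugate, so we may assume $f=\prod_{i<s}(T-\theta^{Q^i})$. Put
\[
	\mathcal V=(K\otimes_{\bF_q}\Omega^{\mathrm c=1})(\omega_P^{-n}).
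\]
By sequence (2) of \cite{TAE}, $K\otimes\Omega^{\mathrm c=1}$ is an extension of $K\otimes_{\bF_p}(\Pic Y_P)[p]$ by $K\otimes_{\mathbb Z}\mathcal O^\times$. The decomposition group $\bF_q^\times\subset\Delta$ at $\infty$ acts trivially on $\mathcal O^\times/\bF_q^\times$, and $q-1$ does not divide $n$. So $\dim\mathcal V=\rho_P$. By Theorem 2 of \cite{TAE},
\begin{equation}\label{taelman}
	H_P(\omega_P^{-n-1})\cong\ker\big(\mathcal V\to\Omega/\mathfrak P^{q^d}\Omega\big).
\end{equation}

Let $\lambda$ generate the $P$-torsion of the Carlitz module, and consider the Gauss-Thakur sum
\[
	G=\prod_{i<s}\Big(-\sum_{\sigma\in\Delta}\omega_P(\sigma)^{-Q^i}\otimes\sigma\lambda\Big)\in K\otimes\mathcal O.
\]
It generates $(K\otimes\mathcal O)(\omega_P^n)$ over $K[T]$, see \cite[\S5]{AT2}. Since $\Omega$ is $dT$ times the inverse different, $dT/G$ generates $(K\otimes\Omega)(\omega_P^{-n})$.

Let $\tau$ be the $K$-linear extension of the $q$-th power map. The Carlitz operator $T+\tau$ multiplies the $i$-th factor of $G$ by $\theta^{Q^i}$. Hence $\tau(G)=(-1)^sfG$, and
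\[
	\mathrm c\Big(\frac{u\,dT}G\Big)=\mathrm c\Big(\frac{(-1)^sfu\,dT}{\tau(G)}\Big)=\frac{(L_fu)\,dT}G.
\]
So $\mathcal V\cong\ker(1-L_f)$, which proves the first assertion.

The graded pieces of $\Omega/\mathfrak P^{q^d}\Omega$ carry the characters $\omega_P^i$ with $1\leq i\leq q^d$. As $\omega_P^{-n}\neq\omega_P$, the $\omega_P^{-n}$-part is a line. It is generated by the image of $dT/G$, and $T$ acts on it as $\theta$. The map in (\ref{taelman}) is therefore $u\mapsto u(\theta)$, up to a nonzero scalar. If $\rho(f)>0$, then $L_f$ has a nonzero fixed vector $u\in\bF_Q[T]$. Its degree is less than $s=[\bF_Q(\theta):\bF_Q]$, so $u(\theta)\neq0$. The second assertion follows.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thmmom}]
Each prime of degree $es$ has $e$ irreducible factors over $\bF_Q$. These account for all but at most $2Q^{s/2}$ of the monic irreducible polynomials of degree $s$ over $\bF_Q$, and the trivial bound disposes of the rest. Now apply Proposition \ref{proplink} and Theorem \ref{thmprimes}, with $e_0$ so large that $C\leq Q^{c/2}$, and decrease $c$.
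\end{proof}

\begin{proof}[Proof of Theorem \ref{thmKV}]
Put $k=r+1$. By Proposition \ref{proplink} we have to count the $P$ with $\rho_P=k$. The Gaussian binomial coefficients satisfy, for $a,J\geq1$,
\[
	\sum_{j<J}(-1)^jQ^{\binom j2}\binom aj_{\!Q}=(-1)^{J-1}Q^{\binom J2}\binom{a-1}{J-1}_{\!Q},
\]
and $\binom{a-1}{J-1}_Q\leq\binom aJ_Q$. Hence
\[
	\Big|\mathbf 1_{\rho_P=k}-\sum_{j<J}(-1)^jE_j(P)\Big|\leq E_J(P),
\]
where
\[
	E_j(P)=Q^{\binom j2}\binom{\rho_P}k_{\!Q}\binom{\rho_P-k}j_{\!Q}
	=\frac{Q^{-kj}\prod_{i<k+j}(Q^{\rho_P}-Q^i)}{|\GL_k(\bF_Q)|\prod_{i=1}^j(Q^i-1)}.
\]
Take $J=R+1$ and average over $P$, using Theorem \ref{thmmom} for the moments of order at most $k+J$. By Euler's identity
\[
	\sum_{j\geq0}\frac{(-1)^jQ^{-kj}}{\prod_{i=1}^j(Q^i-1)}=\prod_{i>k}(1-Q^{-i}),
\]
we obtain the asserted proportion with an error $O_R(Q^{-R-1}+Q^{-cs})$. This is at most $Q^{-R}$ for $e$ and $s$ large.
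\end{proof}

\begin{proof}[Proof of Corollary \ref{corKV}]
Take $R=(r+1)^2+1$ and fix $e=e_0$. The proportion in Theorem \ref{thmKV} is then at least $Q^{-(r+1)^2}/6$. Of two consecutive integers, at least one is not divisible by $q-1$. So for large $X$ we can choose $s$ with $X/Q^2<Q^s\leq X$, and the primes of degree $es$ suffice.
\end{proof}

\subsection{An example}
Proposition \ref{proplink} allows one to check the first example of \cite{AT1} by hand. Let $q=3$, $e=1$ and $P=T^9-T^6-T^4-T^3-T^2+1$. Then $L_P$ maps the basis $1,T,T^2,T^3$ of $V_4$ to
\[
	1,\qquad T,\qquad -1+T+T^2-T^3,\qquad T.
\]
Its fixed space is spanned by $1$ and $T$. So $H_P(\omega_P^{9840})$ has dimension exactly $1$.

\section{Heuristics}

Nothing in this section is proved. It is natural to expect that for every fixed $Q=q^e$, including $Q=q$, the proportion in Theorem \ref{thmKV} converges to the Cohen-Lenstra value as $s\to\infty$. Our argument falls short of this. The factor $C^s$ in Theorem \ref{thmprimes} forces $Q$ to be large in terms of the order of the moment, and a limit law for fixed $Q$ would need all the moments at once.

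For $Q=3$ the expected law gives $\rho_P>0$ with probability
\[
	1-\prod_{i\geq1}(1-3^{-i})\approx0.44.
\]
This may account for the frequencies between $0.39$ and $0.43$, rather than $1/3$, with which the Bernoulli-Goss polynomial vanishes in Table 1 of \cite{AT1}.

Finally, we control only one character at a time. We obtain no upper bound for the density of all counterexamples, and we do not know whether Question \ref{QKV} has a positive answer for infinitely many $P$.

\end{document}
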